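\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\per}{per}

\title{Avoiding arrays with isotopes of a given Latin square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An array of sets is {\it $t$-bounded} if each cell holds at most $t$ symbols and each symbol occurs at most $t$ times in every row and column. Two arrays {\it avoid} each other if they never hold the same symbol in the same cell. We prove that, for large $n$, the rows and columns of any Latin square of order $n$ can be permuted so that it avoids any given $t$-bounded array with $t\le\log n-2\log\log n-10$. This settles a conjecture of Cambie and Wanless, in which $t$ is constant. The bound is optimal up to a factor of $2+o(1)$. If almost every row permutation is required to work, then it is optimal up to an additive constant. We also show that the number of layers of a Latin cuboid whose isotopism classes can be freely prescribed is $\Theta(\log n)$.
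\end{abstract}

\section{Introduction}

By an {\it array} of order $n$ we mean an $n\times n$ matrix $A$ in which each cell $(i,j)$ holds a finite, possibly empty, set $A_{ij}$ of symbols. Rows and columns are indexed by $[n]=\{1,\dots,n\}$. The array is {\it $t$-bounded} if no cell holds more than $t$ symbols and no symbol lies in more than $t$ cells of any row or column. A $1$-bounded array with symbols from $[n]$ is a {\it partial Latin square}, and it is a {\it Latin square} if no cell is empty. Arrays $L$ and $A$ {\it avoid} each other if $L_{ij}\cap A_{ij}=\varnothing$ for all $i$ and $j$. Given permutations $\alpha$ and $\beta$ of $[n]$, let $L^{\alpha,\beta}$ be the array that holds $L_{ij}$ in cell $(\alpha(i),\beta(j))$. We call $L^{\alpha,\beta}$ a {\it principal isotope} of $L$. If the symbols may be permuted as well, then the result is an {\it isotope} of $L$. All logarithms are natural.

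The question of which arrays are avoided by a Latin square goes back to H\"aggkvist \cite{Hag89}. Andr\'en, Casselgren and \"Ohman \cite{ACO13} showed that there is a constant $c>0$ such that every $cn$-bounded array of order $n$ is avoided by some Latin square (see also \cite{ACM19}). There is far less freedom when the square is prescribed up to isotopism, since a Latin square has at most $n!^3$ isotopes. Let $a(n)$ be the largest integer $t$ such that, for every Latin square $L$ and every $t$-bounded array $A$ of order $n$, some principal isotope of $L$ avoids $A$. Cambie and Wanless \cite{CW26} observed that $a(3)=0$ and proved that $a(n)\ge1$ for all large $n$. In our notation, their Conjecture~5 is the following.

\begin{conjecture}\label{conj:CW}
For every constant $t$, we have $a(n)\ge t$ for all sufficiently large $n$.
\end{conjecture}

To our knowledge, even the case $t=2$ was open. We prove Conjecture~\ref{conj:CW} and find the rate of growth of $a(n)$. In Sections~\ref{sec:lower} and~\ref{sec:upper}, we show for large $n$ that
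\begin{equation}\label{eq:main}
\lfloor\log n-2\log\log n-10\rfloor\le a(n)\le(2+o(1))\log n.
\end{equation}
The lower bound holds in a strong form: almost every row permutation $\alpha$ has a suitable column permutation $\beta$. In Section~\ref{sec:typical}, we show that this strong form becomes false if $-10$ is changed to $+11$.

One reason for interest in Conjecture~\ref{conj:CW} comes from Latin cubes. An $n\times n\times m$ {\it Latin cuboid} is a sequence of $m$ pairwise avoiding Latin squares of order $n$, called its {\it layers}. Let $c(n)$ be the largest $m$ such that any $m$ Latin squares of order $n$ have isotopes that form the layers of a Latin cuboid. The next observation is implicit in \cite{CW26}.

\begin{proposition}\label{prop:layers}
For every $n$, we have $c(n)\ge a(n)+1$.
\end{proposition}

\begin{proof}
Suppose that we have found pairwise avoiding isotopes of the first $h$ squares, where $h\le a(n)$. Superimposing them gives an $h$-bounded array. Some principal isotope of the next square avoids this array, and so it can serve as the next layer.
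\end{proof}

In Section~\ref{sec:upper}, we prove that $c(n)=O(\log n)$. Hence $c(n)=\Theta(\log n)$.

These questions belong to the broader subject of hypergraph packing. Teirlinck \cite{Tei77} showed that any two Steiner triple systems of the same order $v\ge7$ have disjoint copies on a common point set. Alon \cite{Alo94} used random constructions to find two partial triple systems without disjoint copies for which the product of the indices is $O(\log v)$. Our upper bounds follow his approach. The usual tool for positive results is the lopsided local lemma of Erd\H os and Spencer \cite{ES91}, but its direct application fails here even for $t=1$. Each possible clash has probability $n^{-2}$ and may share a row or column with about $4tn^2$ others. Delcourt and Postle \cite{DP22} gained a logarithmic factor over the local lemma for matchings that avoid forbidden submatchings. Their theorem needs spare vertices, whereas a permutation leaves none.

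\section{A Lower Bound}\label{sec:lower}

This section proves the lower bound in (\ref{eq:main}). Like Cambie and Wanless \cite{CW26}, we choose one permutation at random and obtain the other as a perfect matching in a bipartite graph. Their graph has constant density and is handled by counting common neighbours. Ours may have degrees as small as $O(\log^2n)$. We therefore put weights on its edges so that the weighted adjacency matrix is a martingale, and we control this matrix in the spectral norm. Reweighting the surviving options in this way is an idea from the semi-random method, notably from Johansson's colouring of triangle-free graphs (see \cite{MR02}).

A {\it line} of a matrix is a row or a column. We write $J$ for the $n\times n$ all-ones matrix, $\|M\|$ for the spectral norm of $M$, and $M(X,Y)$ for the sum of the entries of $M$ with row in $X$ and column in $Y$. Recall that a non-negative matrix whose line sums are all at most $z$ has norm at most $z$. We need the matrix form of Freedman's inequality given by Tropp \cite[Corollary~1.3]{Tro11}. We will use it both for $k=n$ and for $k=1$.

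\begin{lemma}\label{lem:freedman}
Let $Z_0,Z_1,\dots$ be a martingale of real $k\times k$ matrices whose differences $D_i=Z_i-Z_{i-1}$ satisfy $\|D_i\|\le R$. Write $\E_i$ for expectation conditional on the first $i$ steps, and put
\[
V_i=\max\Big\{\Big\|\sum_{h\le i}\E_{h-1}(D_hD_h^T)\Big\|,\ \Big\|\sum_{h\le i}\E_{h-1}(D_h^TD_h)\Big\|\Big\}.
\]
Then, for all $z,v>0$,
\[
\Prob\big(\|Z_i-Z_0\|\ge z\text{ and }V_i\le v\text{ for some }i\big)\le2k\exp\Big(-\frac{z^2}{2(v+Rz/3)}\Big).
\]
\end{lemma}

The matchings will come from the next lemma. It is a weighted version of the standard argument that derives Hall's condition from a spectral gap.

\begin{lemma}\label{lem:permanent}
Let $M$ be a non-negative $n\times n$ matrix in which every line sum is at least $4/5$. If $\|M-J/n\|\le1/5$, then $\per M\ge n!/(10n)^n$.
\end{lemma}

\begin{proof}
We claim that, for all $X,Y\subseteq[n]$,
\begin{equation}\label{eq:cut}
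10\,M(X,Y)\ge|X|+|Y|-n.
\end{equation}
We may assume that $|X|+|Y|>n$ and, by transposing if necessary, that $|X|\le|Y|$. Then $Z=[n]\setminus Y$ satisfies $|Z|<|X|$ and $|Z|<n/2$. Hence
\[
M(X,Z)\le\frac{|X||Z|}{n}+\frac15\sqrt{|X||Z|}\le\frac7{10}|X|.
\]
The rows in $X$ have total sum at least $\frac45|X|$, so $M(X,Y)\ge|X|/10$. This implies (\ref{eq:cut}).

Form a network with an arc of capacity $1$ from a source to each row, an arc of capacity $10M_{jk}$ from row $j$ to column $k$, and an arc of capacity $1$ from each column to a sink. By (\ref{eq:cut}), every cut has capacity at least $n$. A flow of value $n$ gives a doubly stochastic matrix that is entrywise at most $10M$. By the Egorychev--Falikman theorem (see \cite{vLW01}), every doubly stochastic matrix of order $n$ has permanent at least $n!/n^n$.
\end{proof}

\subsection{Exposing the Rows}

It costs nothing to treat two general arrays. For the rest of this section, $n$ is large, $L$ is an $s$-bounded array and $A$ is a $t$-bounded array, both of order $n$. We put $\ell=\log n$ and $d=st$, and assume that $1\le d\le\ell-2\log\ell-10$. Let $p=e^{-d-2}$, so that
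\begin{equation}\label{eq:np}
np\ge e^8\ell^2\ge2900\,\ell^2.
\end{equation}

A {\it position} is a pair $x=(j,k)\in[n]^2$. It stands for the option of moving column $j$ of $L$ onto column $k$ of $A$. For $i,y\in[n]$, let $K_x(i,y)=1$ if $L_{ij}\cap A_{yk}\ne\varnothing$, and let $K_x(i,y)=0$ otherwise. We use only the following property of these numbers.
\begin{itemize}
\item[$(*)$] If three of $i,y,j,k$ are fixed, then $K_{(j,k)}(i,y)=1$ for at most $d$ values of the fourth.
\end{itemize}
For example, suppose that $i$, $j$ and $y$ are fixed. There are at most $s$ symbols in $L_{ij}$, and each lies in at most $t$ cells in row $y$ of $A$. The other three cases are symmetric.

Let $\alpha$ be a uniformly random permutation of $[n]$. Call a position $x$ {\it open} if $K_x(i,\alpha(i))=0$ for all $i$. Then $L^{\alpha,\beta}$ avoids $A$ if and only if $(j,\beta(j))$ is open for every $j$.

We expose $\alpha(1),\dots,\alpha(N)$ in turn, where $N=n-\lceil12\ell\rceil$. Let $n_i=n-i+1$. For $i\le N$, put $\xi_i(x)=K_x(i,\alpha(i))$ and
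\[
\kappa_i(x)=\E_{i-1}\,\xi_i(x)=\frac1{n_i}\sum_{m\ge i}K_x(i,\alpha(m)).
\]
By $(*)$, we have $\kappa_i(x)\le d/n_i\le1/12$. Also, $\xi_i$ and $\kappa_i$ are $n\times n$ matrices whose line sums are at most $d$. We first show that no position accumulates too much risk.

\begin{lemma}\label{lem:risk}
With probability at least $1-2/n$, every position $x$ satisfies
\[
\prod_{i=1}^N\big(1-\kappa_i(x)\big)\ge p.
\]
\end{lemma}

\begin{proof}
Fix $x$. For $i\le N$, let $c_i=(1+d/n_i)/n_i$, and note that $c_i\le2/n_i$. Since $-\log(1-\kappa)\le\kappa+\kappa^2$ for $0\le\kappa\le1/2$, the product is at least $e^{-H}$, where
\[
H=\sum_{i=1}^Nc_i\sum_{m\ge i}K_x(i,\alpha(m)).
\]
There are $n^2$ positions, so it suffices to show that $\Prob(H>d+2)\le2n^{-3}$. Let $I=\{i\in[n]:n_i\le n^{1/4}\}$, which contains every $i>N$. Write $H=H'+H''$, where $H'$ collects the terms with $i\notin I$.

We have $H'=\sum_mf(m,\alpha(m))$, where
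\[
f(m,y)=\sum_{i\le m,\ i\notin I}c_iK_x(i,y).
\]
By $(*)$, we have $0\le f\le b$ for $b=2dn^{-1/4}$, and
\[
\E H'\le\sum_{i=1}^Nc_in_i\frac dn\le d+\frac{d^2(1+\ell)}n\le d+\frac12.
\]
Chatterjee \cite[Proposition~1.1]{Cha07} proved that a sum $F=\sum_mg(m,\alpha(m))$ with $0\le g\le1$ satisfies $\Prob(|F-\E F|\ge z)\le2\exp(-z^2/(4\E F+2z))$. Taking $g=f/b$ and $z=1/(2b)$, we get
\[
\Prob(H'>d+1)\le2\exp\Big(-\frac1{4b(4d+3)}\Big)\le2\exp\Big(-\frac{n^{1/4}}{56d^2}\Big)\le n^{-3}.
\]

Next, let $Y$ be the set of $y$ such that $K_x(i,y)=1$ for some $i\in I$. Then $|Y|\le dn^{1/4}$. An index $m$ contributes to $H''$ only if $m\in I$ and $\alpha(m)\in Y$. By $(*)$, its total contribution is at most $d\max_{i\le N}c_i\le1/6$. So $H''>1$ requires at least seven such indices, and
\[
\Prob(H''>1)\le\big(|I||Y|/n\big)^7\le\big(dn^{-1/2}\big)^7\le n^{-3}.\qedhere
\]
\end{proof}

\subsection{Weighting the Positions}

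We now define matrices $W_0,\dots,W_N$ and $U_1,\dots,U_N$. Start with $W_0=pJ$. At step $i$, put
\[
U_i(x)=\frac{W_{i-1}(x)}{1-\kappa_i(x)}\qquad\text{and}\qquad W_i(x)=U_i(x)\big(1-\xi_i(x)\big).
\]
There is one exception. If this rule would make some entry of $U_i$ exceed $1$, then the process {\it halts}, and we instead put $U_h=0$ and $W_h=W_{i-1}$ for all $h\ge i$. In either case, $U_i$ is determined by the first $i-1$ steps, all entries of $U_i$ and $W_i$ lie in $[0,1]$, and
\begin{equation}\label{eq:difference}
W_i(x)-W_{i-1}(x)=U_i(x)\big(\kappa_i(x)-\xi_i(x)\big).
\end{equation}
Thus $W_0,\dots,W_N$ is a martingale. Until the process halts, the rule gives $U_i(x)$ either the value $0$ or the value $p/\prod_{h\le i}(1-\kappa_h(x))$. So by Lemma~\ref{lem:risk}, the process halts with probability at most $2/n$.

For a line $\Lambda$, viewed as a set of $n$ positions, define
\[
Q_i(\Lambda)=\sum_{h\le i}\sum_{x\in\Lambda}U_h(x)^2\kappa_h(x).
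\]
This grows by at most $d$ in each step, and it will bound all the variances that we meet. Suppose that $u(x)$ is determined by the first $i-1$ steps and that $0\le u(x)\le U_i(x)$ for each $x\in\Lambda$. Put $D=\sum_{x\in\Lambda}u(x)(\kappa_i(x)-\xi_i(x))$. Then $|D|\le d$. Since $\xi_i$ has at most $d$ ones in $\Lambda$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:variance}
\E_{i-1}D^2\le\E_{i-1}\Big(\sum_{x\in\Lambda}u(x)\xi_i(x)\Big)^2\le d\big(Q_i(\Lambda)-Q_{i-1}(\Lambda)\big).
\end{equation}

\begin{lemma}\label{lem:Q}
With probability $1-O(n^{-2})$, every line $\Lambda$ satisfies $Q_N(\Lambda)\le4np$.
\end{lemma}

\begin{proof}
Fix $\Lambda$ and put
\[
Z_i=\sum_{x\in\Lambda}\big(W_i(x)-W_i(x)^2\big)+\sum_{h\le i}\sum_{x\in\Lambda}U_h(x)^2\kappa_h(x)\big(1-\kappa_h(x)\big).
\]
Then $Z_0\le np$. The first sum is non-negative, so $Z_i\ge Q_i(\Lambda)/2$. Substituting $W_i(x)=U_i(x)(1-\xi_i(x))$ and $W_{i-1}(x)=U_i(x)(1-\kappa_i(x))$, we find that
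\[
Z_i-Z_{i-1}=\sum_{x\in\Lambda}\big(U_i(x)-U_i(x)^2\big)\big(\kappa_i(x)-\xi_i(x)\big).
\]
This remains true once the process has halted, since both sides are then zero. Hence $(Z_i)$ is a martingale with differences bounded by $d$. By (\ref{eq:variance}), it has $V_i\le dQ_i(\Lambda)$ in the notation of Lemma~\ref{lem:freedman}.

Suppose that $Q_N(\Lambda)>4np$, and take the first $i$ with $Q_i(\Lambda)>4np$. Then $Q_i(\Lambda)\le4np+d\le5np$. So $Z_i-Z_0\ge np$ and $V_i\le5dnp$. By Lemma~\ref{lem:freedman} and (\ref{eq:np}), this has probability at most $2\exp(-3np/(32d))\le2n^{-3}$. A union bound over the $2n$ lines finishes the proof.
\end{proof}

\begin{lemma}\label{lem:spectral}
With probability $1-O(n^{-2})$, we have $\|W_N-pJ\|\le np/10$ and every line sum of $W_N$ is at least $9np/10$.
\end{lemma}

\begin{proof}
Let $B_i$ be the matrix with entries $U_i(x)\xi_i(x)$. By (\ref{eq:difference}), the martingale $(W_i)$ has differences $D_i=\E_{i-1}B_i-B_i$. Each line of $B_i$ has at most $d$ non-zero entries, all in $[0,1]$. So $\|B_i\|\le d$ and $\|D_i\|\le2d$. For any real vector $w$, the Cauchy--Schwarz inequality gives
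\[
\|B_i^Tw\|^2=\sum_k\Big(\sum_jB_i(j,k)w_j\Big)^2\le d\sum_jw_j^2\sum_kU_i(j,k)^2\xi_i(j,k).
\]
Also $\E_{i-1}\|D_i^Tw\|^2\le\E_{i-1}\|B_i^Tw\|^2$. Writing $\Lambda_j$ for row $j$, we deduce that
\[
w^T\Big(\sum_{i\le N}\E_{i-1}(D_iD_i^T)\Big)w\le d\sum_jw_j^2\,Q_N(\Lambda_j)
\]
for every $w$. The same argument applies to $D_i^TD_i$, with columns in place of rows. Hence $V_N\le d\max_\Lambda Q_N(\Lambda)$.

The sum of $W_i$ along a fixed line is a scalar martingale that starts at $np$. By (\ref{eq:difference}) and (\ref{eq:variance}), it obeys the same bounds on its differences and on $V_N$. Apply Lemma~\ref{lem:freedman} to $(W_i)$ and to these $2n$ scalar martingales, with $z=np/10$, $v=4dnp$ and $R=2d$. The probability that the conclusion of Lemma~\ref{lem:Q} holds but the present conclusion fails is at most
\[
(2n+4n)\exp\Big(-\frac{np}{900d}\Big)\le6n^{-2},
\]
by (\ref{eq:np}). The result now follows from Lemma~\ref{lem:Q}.
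\end{proof}

We can now prove our main result. It places no restriction on the number of distinct symbols in either array.

\begin{theorem}\label{thm:lower}
Let $n$ be sufficiently large. Let $L$ be an $s$-bounded array and $A$ a $t$-bounded array, both of order $n$, where
\[
1\le st\le\log n-2\log\log n-10.
\]
Then, for all but a proportion $O(1/n)$ of the permutations $\alpha$, there are at least $e^{-(st+5)n}\,n!$ permutations $\beta$ such that $L^{\alpha,\beta}$ avoids $A$.
\end{theorem}

\begin{proof}
With probability $1-O(1/n)$, the process does not halt and the conclusion of Lemma~\ref{lem:spectral} holds. Fix such an $\alpha$. Obtain $W$ from $W_N$ by putting zero in every position that is not open.

Since the process did not halt, $W_N(x)>0$ implies that $K_x(i,\alpha(i))=0$ for all $i\le N$. So an entry is changed only if $K_x(i,\alpha(i))=1$ for some $i>N$. By $(*)$ and (\ref{eq:np}), each line contains at most $d\lceil12\ell\rceil\le np/10$ such positions. The entries of $W_N$ are at most $1$, so the line sums and the norm of $W_N-W$ are at most $np/10$.

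It follows that $M=W/(np)$ satisfies the hypotheses of Lemma~\ref{lem:permanent}. The entries of $W$ lie in $[0,1]$ and vanish outside the open positions. Hence the number of suitable permutations $\beta$ is at least
\[
\per W=(np)^n\per M\ge(p/10)^n\,n!\ge e^{-(d+5)n}\,n!.\qedhere
\]
\end{proof}

Taking $s=1$ gives the lower bound in (\ref{eq:main}).

\begin{corollary}\label{cor:conj}
For all large $n$, we have $a(n)\ge\lfloor\log n-2\log\log n-10\rfloor$. In particular, Conjecture~\ref{conj:CW} is true.
\end{corollary}

\section{Upper Bounds}\label{sec:upper}

In this section, all symbols come from $[n]$. We identify an array with its set of (row, column, symbol) triples, so that arrays avoid each other exactly when they are disjoint. A {\it line} of $[n]^3$ is a set of $n$ triples obtained by fixing two coordinates. An array is $t$-bounded if and only if it meets each of the $3n^2$ lines in at most $t$ triples.

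As in \cite{Alo94}, we make a random construction and take a union bound over all relabellings. Let $R$ contain each triple of $[n]^3$ independently with probability $q$. Examine all $n^3$ triples in a fixed order. A triple is {\it blocked} if, when we reach it, some line through it already contains $t$ accepted triples. It is {\it accepted} if it lies in $R$ and is not blocked. The accepted triples form a $t$-bounded array, which we call $G(q,t)$.

\begin{lemma}\label{lem:greedy}
Fix $S\subseteq[n]^3$ and $z\ge0$. The probability that $G(q,t)$ is disjoint from $S$ and at least $z$ triples of $S$ are not blocked is at most $e^{-qz}$.
\end{lemma}

\begin{proof}
Reveal whether a triple lies in $R$ only when it is reached. At that moment we already know whether it is blocked. The event requires each of the first $\lceil z\rceil$ unblocked triples of $S$ to lie outside $R$. This has probability at most $(1-q)^{\lceil z\rceil}$.
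\end{proof}

\subsection{Unavoidable Arrays}

The upper bound in (\ref{eq:main}) holds for each Latin square individually.

\begin{theorem}\label{thm:upper}
Fix $\varepsilon>0$ and let $L$ be a Latin square of sufficiently large order $n$. There is a $\lfloor(2+\varepsilon)\log n\rfloor$-bounded array that no principal isotope of $L$ avoids. There is also a $\lfloor(3+\varepsilon)\log n\rfloor$-bounded array that no isotope of $L$ avoids.
\end{theorem}

\begin{proof}
Let $u=2$ for the first statement and $u=3$ for the second, so that there are at most $n!^u$ squares to consider. Put $t=\lfloor(u+\varepsilon)\log n\rfloor$ and $q=(u+\varepsilon/2)(\log n)/n$. Choose a constant $\delta>0$ with $(1-\delta)(u+\varepsilon/2)>u$.

Call a line {\it heavy} if it contains at least $t$ triples of $R$. By Chebyshev's inequality, a given line is heavy with probability $o(1)$. By Markov's inequality, with probability $1-o(1)$ there are at most $\delta n^2$ heavy lines. Every blocked triple lies on a heavy line, and a Latin square has exactly one triple on each line. So in this event every Latin square has at least $(1-\delta)n^2$ unblocked triples. By Lemma~\ref{lem:greedy}, the probability that one of our squares avoids $G(q,t)$ is at most
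\[
o(1)+n!^u\exp\big(-(1-\delta)(u+\varepsilon/2)\,n\log n\big)=o(1).\qedhere
\]
\end{proof}

\subsection{Latin Cuboids}

Theorem~\ref{thm:upper} does not bound $c(n)$, because the layers of a cuboid may all be permuted independently. We use instead a theorem on completions. A partial Latin square of order $n$ is {\it $\gamma$-dense} if each row, column and symbol occurs in at most $\gamma n$ of its triples. Bartlett \cite{Bar13} proved that there is a constant $\gamma>0$ such that every $\gamma$-dense partial Latin square of large order is contained in a Latin square of the same order. Fix such a constant with $\gamma\le1/6$.

\begin{theorem}\label{thm:cuboid}
For all large $n$, we have
\[
\log n-2\log\log n-10\le c(n)\le\big\lceil25\gamma^{-1}\log n\big\rceil.
\]
\end{theorem}

\begin{proof}
The lower bound follows from Proposition~\ref{prop:layers} and Corollary~\ref{cor:conj}.

For the upper bound, let $m=1+\lceil25\gamma^{-1}\log n\rceil$ and $q=\gamma/(2n)$. Take independent copies $G_1,\dots,G_m$ of $G(q,1)$. By Chernoff's inequality, they are all $\gamma$-dense with probability $1-o(1)$. If $G_h$ is $\gamma$-dense, then let $L_h$ be a Latin square containing it, chosen by some fixed rule. Otherwise, let $L_h$ be a fixed Latin square.

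For each $h$, fix permutations of the rows, columns and symbols, and let $\theta_h$ be the resulting map on $[n]^3$. Let $\mathcal E_h$ be the event that $G_1,\dots,G_h$ are $\gamma$-dense and $\theta_1(L_1),\dots,\theta_h(L_h)$ are pairwise disjoint. Condition on any outcome of $G_1,\dots,G_h$ in $\mathcal E_h$, and put
\[
S=\theta_{h+1}^{-1}\big(\theta_1(L_1)\cup\dots\cup\theta_h(L_h)\big).
\]
This set has $hn^2$ triples, with exactly $h$ on each line. If $\mathcal E_{h+1}$ occurs, then $G_{h+1}$ is disjoint from $S$ and has at most $\gamma n^2$ triples. Each of these blocks at most $3h$ triples of $S$, so at least $hn^2/2$ triples of $S$ are not blocked. By Lemma~\ref{lem:greedy}, the conditional probability of $\mathcal E_{h+1}$ is at most $\exp(-\gamma hn/4)$. Hence
\[
\Prob(\mathcal E_m)\le\exp\big(-\tfrac18\gamma nm(m-1)\big)\le\exp\big(-\tfrac{25}8mn\log n\big).
\]
There are at most $\exp(3mn\log n)$ choices for $\theta_1,\dots,\theta_m$. So, with probability $1-o(1)$, the squares $L_1,\dots,L_m$ do not have pairwise disjoint isotopes. Thus $c(n)<m$.
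\end{proof}

\section{Typical Row Permutations}\label{sec:typical}

We finish by showing that the term $-2\log\log n$ in Theorem~\ref{thm:lower} cannot be improved. In this section, rows, columns and symbols are indexed by $\Z_n$. We assume that $n$ is large, that $n=tm$ for integers $t$ and $m$, and that
\begin{equation}\label{eq:range}
10\le t-(\log n-2\log\log n)\le11.
\end{equation}
There are infinitely many such orders. Indeed, for each large $t$ we may take $n$ to be the largest multiple of $t$ that satisfies the first inequality.

We say that a permutation $\pi$ of $\Z_n$ {\it hits} a residue $g\in\Z_m$ {\it at} $i$ if $\pi(i)-i\equiv g\pmod m$. We call $\pi$ {\it covering} if it hits every residue.

\begin{lemma}\label{lem:covering}
A uniformly random permutation of $\Z_n$ is covering with probability at least $n^{-1/4}$.
\end{lemma}

\begin{proof}
Let $X(\pi)$ be the number of residues that $\pi$ misses, and let $S(\pi)$ be the number that it hits exactly once. Put $\mu=(\log n)/250$. By (\ref{eq:range}), we have $me^{-t}\le2e^{-10}\log n\le\mu$.

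By Bregman's theorem (see \cite{vLW01}), a $(0,1)$-matrix of order $k$ with row sums at most $n-t$ has permanent at most $b^k$, where $b=((n-t)!)^{1/(n-t)}$. Stirling's formula gives $b=(1+o(1))n/e$ and $b^n=(1+o(1))e^{-t}n!$. So a given residue is missed with probability at most $b^n/n!\le2e^{-t}$. It is hit exactly once with probability at most $ntb^{n-1}/n!\le3te^{-t}$. Hence $\E X\le2\mu$ and $\E S\le3t\mu$.

For each integer $x$ with $0\le x\le8\mu$, let $\Omega_x$ be the set of permutations with
\[
X=x\qquad\text{and}\qquad S\le12t\mu+4(8\mu-x).
\]
Put $\Omega_{-1}=\varnothing$. Every permutation in one of these sets has $S\le13t\mu$. By Markov's inequality, $\sum_x|\Omega_x|\ge n!/2$.

We compare the sizes of these sets by switching. Let $x\ge1$ and $\pi\in\Omega_x$. Choose a missed residue $g$ and indices $i,i'$ with $\pi(i')-i\equiv g\pmod m$. Note that $i\ne i'$. For each $g$, there are $nt$ such pairs $(i,i')$. Discard the pair if the residue hit at $i$ or at $i'$ is hit only once. This removes at most $2tS(\pi)$ pairs. Also discard the pair if some residue is hit at $i$, at $i'$ and nowhere else. This removes at most $n$ pairs. In total, at least $xnt/2$ choices of $(g,i,i')$ remain.

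For each remaining choice, form $\pi'$ from $\pi$ by exchanging the values at $i$ and $i'$. Every residue hit by $\pi$ is still hit by $\pi'$. In addition, $\pi'$ hits $g$ and at most one other new residue. The number of hits changes for at most four residues, so $S(\pi')\le S(\pi)+4$. Thus $\pi'\in\Omega_{x-1}\cup\Omega_{x-2}$.

Conversely, $\pi'$ and $(i,i')$ determine $\pi$ and $g$. The residue that $\pi'$ hits at $i$ is either hit nowhere else, or hit only at $i$ and $i'$. So a given $\pi'$ arises in at most $nS(\pi')+n\le14t\mu n$ ways. Therefore
\[
|\Omega_x|\le\frac{28\mu}x\big(|\Omega_{x-1}|+|\Omega_{x-2}|\big).
\]
The sequence $(56\mu)^x/x!$ is increasing for $x\le8\mu$, so induction gives $|\Omega_x|\le|\Omega_0|(56\mu)^x/x!$. Summing over $x$, we obtain $|\Omega_0|/n!\ge e^{-56\mu}/2\ge n^{-1/4}$.
\end{proof}

\begin{theorem}\label{thm:typical}
Let $n$ and $t$ be as above, and let $L$ be the addition table of $\Z_n$. There is a $t$-bounded array $A$ such that, for all but a proportion $o(1)$ of the permutations $\alpha$, there is no permutation $\beta$ for which $L^{\alpha,\beta}$ avoids $A$.
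\end{theorem}

\begin{proof}
Let $k=\lfloor\sqrt n\rfloor$, and take independent uniformly random permutations $\pi_1,\dots,\pi_k$ of $\Z_n$. For $1\le h\le k$, put
\[
A_{ih}=\{y\in\Z_n:y\equiv\pi_h(i)\pmod m\}.
\]
Leave all other columns empty. Each non-empty cell holds $t$ symbols, and each symbol occurs $t$ times in each non-empty column. The probability that some symbol occurs at least five times in some row is at most $nm(k/m)^5=o(1)$. So $A$ is $t$-bounded with probability $1-o(1)$.

Fix $\alpha$, and suppose that $\pi_h\circ\alpha$ is covering for some $h$. Then for every column $j$ of $L$ there is a row $i$ with $i+j\equiv\pi_h(\alpha(i))\pmod m$. This says that the symbol in cell $(i,j)$ of $L$ belongs to $A_{\alpha(i)h}$. So no column of $L$ can be moved onto column $h$ of $A$, and no suitable $\beta$ exists.

The permutations $\pi_h\circ\alpha$ are independent and uniform. By Lemma~\ref{lem:covering}, the probability that none of them is covering is at most $(1-n^{-1/4})^k=o(1)$. So the expected proportion of permutations $\alpha$ that have a suitable $\beta$ is $o(1)$. Markov's inequality now gives the required array.
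\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:typical} locate the threshold for a typical row permutation to within an additive constant. For $a(n)$ itself, a factor of $2$ remains between the bounds in (\ref{eq:main}), and we do not know which is closer to the truth. By Theorem~\ref{thm:typical}, raising the lower bound by more than a constant for all large $n$ would require atypical row permutations. Cambie and Wanless \cite{CW26} also conjectured that, for any two Latin squares of the same order $n>1$, some principal isotope of one avoids the other. They established this for $n\le7$ and for large $n$. Our estimates are asymptotic and do not reach the orders in between.

\end{document}
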